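# Polynomial-delay kernels are decision kernels plus branching: a characterization and lower bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Polynomial-delay (PD) kernels were introduced by Bougeret, Gomes, and Sau [arXiv, 2026] as a relaxation of the enumeration kernels of Golovach et al. [J. Comput. Syst. Sci., 2022]. They asked which decision kernels can be turned into PD kernels, and called for lower bounds that do not rest on decision problems. We address both questions.

We show that a polynomial PD kernel consists of two independent parts: a decision kernel, and a *branching scheme* that splits the solutions into $2^{\mathrm{poly}(k)}$ classes, each listable with polynomial delay. Both parts are necessary. They are sufficient whenever instances can be padded and the decision kernel is *constructive*, meaning that a solution of its input yields a solution of its output in polynomial time. As a consequence, for every polynomial-time recognizable nontrivial hereditary graph class, every constructive polynomial kernel for the vertex-deletion problem gives a polynomial PD kernel. We obtain such kernels for Enum Odd Cycle Transversal and for Enum Vertex Cover parameterized by a modulator to bipartite graphs.

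We then give a composition method that rules out branching schemes unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$. It applies to problems whose decision version is trivial, and it classifies all Boolean constraint languages under the treewidth parameterization. Under the same assumption, we separate PD kernels from the kernels of Golovach et al. Finally, we show that enumerating minimal dominating sets has a cubic PD kernel parameterized by treewidth.

## 1 Introduction

An enumeration problem asks for the whole set $\mathrm{Sol}(x)$ of solutions of an instance $x$. This set may be exponentially large, so efficiency is usually measured by the *delay*: the longest time spent before the first output, between two outputs, or after the last one. When polynomial delay is out of reach, one can fix a parameter $k$ and ask for FPT delay [8, 9]. For decision problems, parameterized complexity also has a finer notion, the polynomial kernel, with mature tools for building kernels and for ruling them out.

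Finding an analogue for enumeration took several attempts. In each of them, a compression algorithm shrinks $x$ to an instance $y$ whose size is bounded in terms of $k$. A lifting algorithm then expands every solution of $y$ into a set of solutions of $x$, and these sets partition $\mathrm{Sol}(x)$. Creignou et al. [8] allowed lifting to take FPT delay. Golovach et al. [15] observed that this makes constant size attainable for every problem with FPT delay. They required instead that every solution of $y$ be lifted, with polynomial delay, to a non-empty set. Their kernels, now called *strong PD kernels*, have been found for matching cuts [15], long paths [21], vertex covers, and feedback vertex sets [2].

Bougeret, Gomes, and Sau [1] dropped the non-emptiness requirement and called the resulting objects *PD kernels*. They gave three sufficient conditions for a decision kernel to become a PD kernel. By checking these conditions rule by rule, they extended the bridgedepth dichotomy for Vertex Cover [3] to enumeration. Their work raises three basic questions.

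- Which decision kernels can be transferred to enumeration?
- How can a polynomial PD kernel be excluded when the decision problem has a polynomial kernel and the enumeration problem has FPT delay?
- Are polynomial PD kernels more powerful than polynomial strong PD kernels?

The first two are posed in [1]. A positive answer to the third is the motivation for the model, but none is proved there.

**Our contributions.** A *polynomial branching scheme* partitions $\mathrm{Sol}(x)$ into classes indexed by strings of $\mathrm{poly}(k)$ bits, so that each class can be listed with polynomial delay. It involves no compression. A decision kernel is *constructive* if a solution of its input can be turned into some solution of its output in polynomial time. A problem is *paddable* if an instance can be enlarged so that its solutions carry extra bits. Formal definitions are given in Sections 1.1 and 2. Our main theorem is the following characterization.

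**Theorem 1.** *Let $\Pi$ be a verifiable and paddable problem whose decision version has a constructive polynomial kernel. Then $\Pi$ has a PD kernel of polynomial size if and only if it has a polynomial branching scheme.*

Every PD kernel contains a decision kernel, and every decision problem in $\mathsf P$ has a constructive kernel of constant size. The kernel in Theorem 1 is used as a black box. It need not preserve any solution or any trace of a solution.

For vertex-deletion problems parameterized by the solution size, both the padding and the scheme come for free.

**Theorem 2.** *Let $\mathcal H$ be a nontrivial hereditary graph class that is recognizable in polynomial time. If $\mathcal H$-Deletion has a constructive polynomial kernel, then Enum $\mathcal H$-Deletion has a PD kernel of polynomial size.*

Up to constructivity, decision lower bounds are therefore the only obstacle for these problems. We apply our results to two problems whose known kernels come from matroid methods: Odd Cycle Transversal, and Vertex Cover parameterized by a modulator to bipartite graphs. The latter lies outside the minor-closed setting of [1].

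For structural parameters the picture changes, because the scheme may not exist. We give a composition method that excludes it (Theorem 24). Our first application is to *Enum Seeded Vertex Cover*, in which one vertex cover is given and all vertex covers of at most the same size must be listed. Its decision version is trivial.

**Theorem 3.** *Assume $\mathsf{NP}\not\subseteq\mathsf{coNP}/\mathrm{poly}$.*

1. *Parameterized by the size of a modulator $X$ to graphs of treewidth at most two, Enum Seeded Vertex Cover has a PD kernel with $2|X|$ vertices, but no strong PD kernel of polynomial size.*
2. *Parameterized by treewidth $k$, it can be solved with delay $2^{O(k)}n^{O(1)}$, but has no PD kernel of polynomial size.*

So a polynomial PD kernel demands strictly less than a polynomial strong PD kernel. It demands strictly more than a polynomial decision kernel together with single-exponential delay. Our second application is a dichotomy whose boundary differs from that of the decision problem.

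**Theorem 4.** *Let $\Gamma$ be a finite Boolean constraint language and assume $\mathsf{NP}\not\subseteq\mathsf{coNP}/\mathrm{poly}$. Then Enum SAT$(\Gamma)$, parameterized by treewidth, has a PD kernel of polynomial size if and only if $\Gamma$ is Horn, dual Horn, bijunctive, or affine.*

One might now expect treewidth to give polynomial PD kernels only for problems that already have polynomial delay. Our last theorem gives such a kernel for a central problem for which no polynomial-delay algorithm is known.

**Theorem 5.** *Enum Minimal Dominating Set, parameterized by treewidth $k$, has a PD kernel with $O(k^3)$ vertices and edges.*

The proof of Theorem 1 builds on two ideas from [1]: lifting only one canonical solution per class, and the remark that lifting is easy for modulator parameters if the compressed instance need not be equivalent to the input. Branching schemes are enumeration counterparts of witness compressions [13] and polynomial certificates [27]. They are also close to the partition algorithms of [9], which allow FPT delay inside a class. Our compositions adapt the constructive AND-compositions of Drucker, Nederlof, and Santhanam [13], which rest on a direct product theorem of Drucker [12]. We give a short proof of the version that we need.

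**Further research.** We do not know whether constructivity can be removed from Theorems 1 and 2. It is used only to single out one solution of the compressed instance for each class. Theorem 3 shows that Theorem 1 fails for strong PD kernels, and a characterization of those remains to be found. We also ask whether Theorem 5 extends to minimal hypergraph transversals, parameterized by the treewidth of the incidence graph.

**Organization.** Section 2 proves the characterization. Section 3 treats vertex-deletion problems, and Section 4 treats modulators for Enum Vertex Cover. Section 5 develops the lower bound method, which Section 6 applies to prove Theorems 3 and 4. Section 7 proves Theorem 5.

### 1.1 Standard preliminaries

We write $[n]=\{1,\dots,n\}$. A graph class is *hereditary* if it is closed under induced subgraphs. It is *nontrivial* if it contains infinitely many graphs and omits infinitely many. A *modulator* of $G$ to a class $\mathcal F$ is a set $X$ with $G-X\in\mathcal F$. Every clause of a 3-CNF formula has three distinct variables. The inclusions $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$ and $\mathsf{coNP}\subseteq\mathsf{NP}/\mathrm{poly}$ are equivalent.

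A parameterized enumeration problem $\Pi$ assigns to each string $x$ a finite set $\mathrm{Sol}(x)$ and a parameter $\kappa(x)$. Its *decision version* asks whether $\mathrm{Sol}(x)\ne\emptyset$. Two instances are *equivalent* if this question has the same answer for both. We call $\Pi$ *verifiable* if solutions have length polynomial in $|x|$, membership in $\mathrm{Sol}(x)$ and the value $\kappa(x)$ are computable in polynomial time, and $\kappa(x)\le|x|$.

All problems in this paper are verifiable. Modulators and tree decompositions are part of the input, and "parameterized by treewidth" refers to the width of the given decomposition. Algorithms are deterministic and run on a RAM, with no bound on space.

**Definition 6 (PD kernel [1]).** A *PD kernel* of size $f$ consists of two algorithms.

- The *compression algorithm* maps $x$ in polynomial time to an equivalent instance $y$ of $\Pi$ with $|y|,\kappa(y)\le f(\kappa(x))$.
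- The *lifting algorithm*, given $x$, $y$, and $Y\in\mathrm{Sol}(y)$, lists a set $S_Y\subseteq\mathrm{Sol}(x)$ with polynomial delay.

Every solution of $x$ must belong to $S_Y$ for exactly one $Y$. The kernel is *strong* if no $S_Y$ is empty.

A problem with polynomial delay has a PD kernel of constant size [1].

## 2 A characterization of PD kernels

We begin with the three notions that appear in Theorem 1.

**Definition 7 (Branching scheme).** Let $b$ be a polynomial. A *branching scheme with $b$ bits* is an algorithm that, given $x$ and $u\in\{0,1\}^{b(\kappa(x))}$, lists a possibly empty set $E(x,u)\subseteq\mathrm{Sol}(x)$ with delay polynomial in $|x|$. Every solution of $x$ must belong to $E(x,u)$ for exactly one $u$. The sets $E(x,u)$ are the *classes*. A *polynomial branching scheme* is a scheme with $b$ bits for some polynomial $b$.

**Definition 8 (Constructive reduction).** A polynomial-time reduction $K$ between the decision versions of two verifiable problems is *constructive* if there is a polynomial-time algorithm that, given $x$ and $S\in\mathrm{Sol}(x)$, returns some $\mathrm{fwd}(x,S)\in\mathrm{Sol}(K(x))$. A *constructive kernel* is a decision kernel with this property. A *constructive polynomial compression* is a constructive reduction to Circuit-SAT whose output has size polynomial in $\kappa(x)$.

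Constructive reductions compose, so it suffices to check the property for each reduction rule. The reductions of Cook, Levin, and Karp are constructive. Hence every verifiable problem reduces constructively to Vertex Cover. A decision problem in $\mathsf P$ has a constructive kernel that outputs one of two fixed instances.

**Definition 9 (Padding).** The problem $\Pi$ is *paddable* if there are algorithms pad, enc, and dec, running in time polynomial in $|z|+b$, with the following properties for every instance $z$ and integer $b\ge0$.

- The instance $y=\mathrm{pad}(z,b)$ of $\Pi$ is equivalent to $z$.
- Given $Z\in\mathrm{Sol}(z)$ and $u\in\{0,1\}^b$, enc returns a solution $\mathrm{enc}(Z,u)$ of $y$.
- Given $Y\in\mathrm{Sol}(y)$, dec returns a string in $\{0,1\}^b$, and $\mathrm{dec}(\mathrm{enc}(Z,u))=u$ for all $Z$ and $u$.

Both enc and dec also receive $z$ and $b$.

For example, Vertex Cover is padded by adding $b$ disjoint edges and raising the budget by $b$. The $i$-th bit of $u$ selects an endpoint of the $i$-th new edge.

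**Lemma 10.** *If a verifiable problem has a PD kernel of polynomial size, then it has a polynomial decision kernel and a polynomial branching scheme.*

*Proof.* The compression algorithm is a decision kernel. Solutions of its output $y$ have length polynomial in $\kappa(x)$. They therefore have injective codes of a fixed length $b(\kappa(x))$, for some polynomial $b$. Given $x$ and $u$, compute $y$ and test whether $u$ is the code of some $Y\in\mathrm{Sol}(y)$. If so, list $S_Y$. Otherwise, list nothing. ∎

For the converse, we pad the decision kernel so that its solutions can name a class. Many solutions name the same class, and exactly one of them must be lifted. Asking for the lexicographically first one does not work, since we cannot test that property. Instead, we let the class itself determine its representative.

**Lemma 11.** *Let $\Pi$ be verifiable and paddable, with a constructive kernel $K$ and a branching scheme with $b$ bits. Then*
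$$x\mapsto y=\mathrm{pad}\big(K(x),\,b(\kappa(x))\big)$$
*is the compression algorithm of a PD kernel.*

*Proof.* The instance $y$ is computed in polynomial time and is equivalent to $x$. Its size is polynomial in $|K(x)|+b(\kappa(x))$.

For each $u$ with $E(x,u)\ne\emptyset$, let $S_u$ be the first output of the scheme on $(x,u)$, and define
$$Y_u=\mathrm{enc}\big(\mathrm{fwd}(x,S_u),\,u\big).$$
Then $Y_u\in\mathrm{Sol}(y)$ and $\mathrm{dec}(Y_u)=u$. Given $Y\in\mathrm{Sol}(y)$, the lifting algorithm does the following.

1. Compute $u=\mathrm{dec}(Y)$.
2. Run the scheme on $(x,u)$ until it produces a first solution, without printing it. If there is none, stop.
3. Compute $Y_u$. If $Y\ne Y_u$, stop.
4. List $E(x,u)$.

Steps 1 to 3 take polynomial time, and Step 4 has polynomial delay. A non-empty class $E(x,u)$ is listed on input $Y_u$ and on no other input. As every solution of $x$ lies in exactly one class, it is output for exactly one $Y$. ∎

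*Proof of Theorem 1.* The two directions are Lemmas 10 and 11. ∎

## 3 The natural parameterization for vertex-deletion problems

> **Enum $\mathcal H$-Deletion**
> **Instance:** A graph $G$ and an integer $k$, which is the parameter.
> **Enumerate:** All sets $S\subseteq V(G)$ with $|S|\le k$ and $G-S\in\mathcal H$.

### 3.1 Constructing the branching scheme

The first lemma applies to any problem with small solutions. It uses the familiar observation that a running time of $2^{p(k)}n^{O(1)}$ is polynomial unless $\log n<p(k)$; see [22, 27].

**Lemma 12.** *Let $\Pi$ be a verifiable problem whose solutions are subsets of size at most $k=\kappa(x)$ of a ground set listed in $x$. If $\Pi$ can be solved with delay $2^{p(k)}|x|^{O(1)}$ for a polynomial $p$ with non-negative integer coefficients, then it has a branching scheme with $k\,p(k)$ bits. Conversely, a polynomial branching scheme gives delay $2^{k^{O(1)}}|x|^{O(1)}$.*

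*Proof.* Let the ground set be $[n]$. If $n\ge2^{p(k)}$, then the given algorithm has polynomial delay. We let the all-zero string index the class $\mathrm{Sol}(x)$ and leave all other classes empty.

If $n<2^{p(k)}$, encode a set of size at most $k$ by its sorted list of elements, completed with zeros to $k$ entries of $p(k)$ bits each. The class of $u$ is $\{S\}$ if $u$ encodes a solution $S$, and is empty otherwise.

For the converse, list the classes one after another. ∎

For deletion problems, the required delay follows from any decision algorithm. The proof is a traversal of a solution graph; related uses of decision algorithms for enumeration appear in [7, 25].

**Lemma 13.** *If $\mathcal H$-Deletion can be decided in time $T(k)n^{O(1)}$ with $T$ non-decreasing, then Enum $\mathcal H$-Deletion can be solved with delay $2^kT(k)n^{O(1)}$.*

*Proof.* Call a set $A\subseteq V(G)$ *extendable* if it is contained in a solution. This holds exactly when $|A|\le k$ and $(G-A,k-|A|)$ is a yes-instance. An extendable set $A$ is itself a solution exactly when $(G-A,0)$ is a yes-instance.

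For extendable $A$, define a solution $\mathrm{ext}(A)\supseteq A$ as follows. While the current set is not a solution, add the first vertex that keeps it extendable. This takes time $T(k)n^{O(1)}$.

Define a digraph on the solutions. The out-neighbors of $S$ are the sets $\mathrm{ext}(A\cup B)$, where $A\subseteq S$, $|B|\le1$, and $A\cup B$ is extendable. They can be computed in time $2^kT(k)n^{O(1)}$.

This digraph is strongly connected. Indeed, let $S$ and $S^*$ be solutions. If $S^*\subseteq S$, then $S^*=\mathrm{ext}(S^*)$ is an out-neighbor of $S$. Otherwise, pick $v\in S^*\setminus S$. The out-neighbor $\mathrm{ext}((S\cap S^*)\cup\{v\})$ shares more vertices with $S^*$ than $S$ does, and we repeat the argument from there.

If $\emptyset$ is extendable, run breadth-first search from $\mathrm{ext}(\emptyset)$, keeping the discovered solutions in a trie. Output each solution when it leaves the queue. ∎

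In particular, Enum $\mathcal H$-Deletion has FPT delay if and only if $\mathcal H$-Deletion is FPT.

### 3.2 Padding

We use the reduction from the NP-hardness proof of Lewis and Yannakakis. It takes $q$ copies of the input graph and attaches gadgets to their vertices and edges, complementing the result if necessary.

**Proposition 14 ([24]).** *Let $\mathcal H$ be nontrivial and hereditary. There is a polynomial-time algorithm that maps an instance $(G,\ell)$ of Vertex Cover with $\ell<|V(G)|$ to an equivalent instance $(G',q\ell)$ of $\mathcal H$-Deletion, where $q\ge1$ and $V(G)\times[q]\subseteq V(G')$. Moreover, $G'-(C\times[q])\in\mathcal H$ for every vertex cover $C$ of $G$.*

*Proof of Theorem 2.* Exhaustive search on the kernel decides $\mathcal H$-Deletion in time $2^{k^{O(1)}}n^{O(1)}$. Lemmas 13 and 12 then give a polynomial branching scheme.

To pad an instance $z$, first reduce it constructively to Vertex Cover. Adding isolated vertices if needed, we may assume that the budget is smaller than the number of vertices. Add $b$ disjoint edges $v_i^0v_i^1$, raise the budget by $b$, and apply Proposition 14.

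Given a solution $Z$ of $z$ and a string $u$, let $C$ be the vertex cover obtained from $Z$ together with the vertices $v_i^{u_i}$. Set $\mathrm{enc}(Z,u)=C\times[q]$. Let the $i$-th bit of $\mathrm{dec}(Y)$ be $1$ exactly when $(v_i^1,1)\in Y$. This is a padding, so Theorem 1 applies. ∎

Proposition 14 also shows that Circuit-SAT reduces constructively to $\mathcal H$-Deletion. Hence a constructive polynomial compression suffices in Theorem 2. For many classes, almost nothing is lost in the size.

**Corollary 15.** *Suppose in addition that $\mathcal H$ is closed under disjoint union and that $\mathcal H$-Deletion can be decided in time $2^{O(k)}n^{O(1)}$. Then a constructive kernel with $f(k)$ vertices and edges gives a PD kernel with $f(k)+O(k^2)$ vertices and edges.*

*Proof.* Lemmas 13 and 12 give a scheme with $b=O(k^2)$ bits. Let $J$ be a graph outside $\mathcal H$ with as few vertices as possible. It has at least two vertices, and deleting any one of them leaves a graph in $\mathcal H$.

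Pad by adding $b$ disjoint copies of $J$ and raising the budget by $b$. Every solution meets every copy, so the padded instance is equivalent to the original one. Each bit selects one of two fixed vertices of a copy. Apply Lemma 11. ∎

### 3.3 Enum Odd Cycle Transversal

Here $\mathcal H$ is the class of bipartite graphs. We check that the compression of Kratsch and Wahlström [22] can be made constructive. We use their cut-covering lemma, which Koana and Kumabe recently derandomized. Vertex cuts may contain terminals.

**Proposition 16 ([23, 20]).** *Given a digraph and vertex sets $P$ and $Q$, one can compute in polynomial time a set $Z$ of $(|P|+|Q|)^{O(1)}$ vertices that contains a minimum $(A,B)$-vertex cut for all $A\subseteq P$ and $B\subseteq Q$.*

In a network with arc capacities in $\mathbb N\cup\{\infty\}$, let $\lambda(A,B)$ be the minimum capacity of a set of arcs that meets every directed path from $A$ to $B$.

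**Lemma 17.** *Given a network, disjoint vertex sets $P$ and $Q$, and an integer $q\ge1$ in unary, one can construct in polynomial time a circuit of size $(|P|+|Q|+q)^{O(1)}$ that computes $\min\{q,\lambda(A,B)\}$ from $A\subseteq P$ and $B\subseteq Q$.*

*Proof.* Replace every vertex by $q$ copies. Replace every arc $vw$ of capacity $c$ by $\min\{c,q\}$ middle vertices, each with arcs from all copies of $v$ and to all copies of $w$.

An arc cut of capacity less than $q$ gives a vertex cut of the same size between the copies of $A$ and those of $B$. Conversely, a vertex cut of size less than $q$ spares a copy of every vertex. The arcs that lose all their middle vertices then form an arc cut of no larger capacity. So the two minima agree after truncation at $q$.

Apply Proposition 16 to the copies of $P$ and $Q$, and add these copies to $Z$. Form a digraph on $Z$ with an arc $vw$ whenever there is a path from $v$ to $w$ with no inner vertex in $Z$. A subset of $Z$ is a cut between given terminals in this digraph exactly when it is one in the large digraph. Minimum cut sizes are therefore preserved. The circuit runs a maximum-flow algorithm on the small digraph. ∎

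**Corollary 18.** *Enum Odd Cycle Transversal has a PD kernel of polynomial size.*

*Proof.* We give a constructive polynomial compression. If $n\ge2^k$, the $2^{O(k)}n^{O(1)}$-time algorithm of [26] runs in polynomial time, and we output a constant circuit. Otherwise, the $O(\log n)$-approximation algorithm of [14] either shows that there is no solution or finds an odd cycle transversal $X$ of size $O(k^2)$. Let $V_0,V_1$ be the color classes of $G-X$.

Consider a labeling of $X$ with the labels $0$, $1$, and *deleted*. If $x$ has label $c\in\{0,1\}$, then its surviving neighbors in $V_{1-c}$ must keep their color, and those in $V_c$ must change it. In each connected subgraph of $G-X$, either all vertices keep their color or all change it. Thus deleting $W\subseteq V(G)\setminus X$ satisfies all these demands exactly when $W$ separates, in $G-X$, the vertices that must keep their color from those that must change it.

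Split each vertex $v$ of $G-X$ into an arc $v^{\rm in}v^{\rm out}$ of capacity one. Replace each edge $vw$ by arcs $v^{\rm out}w^{\rm in}$ and $w^{\rm out}v^{\rm in}$. For $x\in X$ and $c\in\{0,1\}$, add a source with arcs to $v^{\rm in}$ for all $v\in N(x)\cap V_{1-c}$, and a sink with arcs from $v^{\rm out}$ for all $v\in N(x)\cap V_c$. All arcs other than the split arcs have infinite capacity.

A labeling selects the source and the sink of $(x,c)$ whenever $x$ has label $c$. The minimum size of $W$ is the value of $\lambda$ between the selected sources and sinks.

Using Lemma 17 with $q=k+1$, construct a circuit that accepts a labeling if no edge inside $X$ has both ends labeled with the same color, and the number of deleted vertices plus $\lambda$ is at most $k$. The circuit is satisfiable exactly when $(G,k)$ is a yes-instance. From a solution $S$, we obtain an accepted labeling by 2-coloring $G-S$. ∎

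## 4 Structural parameterizations of Enum Vertex Cover

Here the input is $(G,X,t)$, where $X$ is a modulator to a fixed class $\mathcal F$. The parameter is $|X|$, and we list the vertex covers of size at most $t$.

**Theorem 19.** *Let $\mathcal F$ be a hereditary class, recognizable in polynomial time, on which Vertex Cover is solvable in polynomial time. Then Enum Vertex Cover has a branching scheme with $|X|$ bits. Consequently, a constructive kernel with $f(|X|)$ vertices gives a PD kernel with $f(|X|)+2|X|$ vertices, and a constructive polynomial compression gives a PD kernel of polynomial size.*

*Proof.* As in [1], group the solutions $S$ according to $U=X\setminus S$. If $U$ is not independent, its class is empty. Otherwise, the class consists of the sets $(X\setminus U)\cup N(U)\cup C$, where $C$ is a vertex cover of $G-X-N(U)$ within the remaining budget.

This graph belongs to $\mathcal F$. As $\mathcal F$ is hereditary, we can decide in polynomial time whether such a $C$ exists with prescribed vertices inside and outside. We branch on the vertices in order and enter only branches that contain a solution. This lists the class with polynomial delay.

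To pad, add $b$ disjoint edges, put their endpoints in the modulator, and raise $t$ by $b$. Lemma 11 gives the claim about kernels. A constructive compression gives a constructive kernel, by reducing the circuit to Vertex Cover and taking all vertices as the modulator. ∎

The framework of [1] requires the kernel to preserve every intersection of a solution with the core. Theorem 19 has no such requirement.

**Corollary 20.** *Enum Vertex Cover, parameterized by the size of a modulator to bipartite graphs, has a PD kernel of polynomial size.*

*Proof.* Let $V_0,V_1$ be the color classes of $R=G-X$. Orient the edges of $R$ from $V_0$ to $V_1$ with infinite capacity. Add unit arcs from a source $\sigma$ to $V_0$ and from $V_1$ to a sink $\tau$. The cuts of finite capacity with source side $W$ correspond to the vertex covers $(V_0\setminus W)\cup(V_1\cap W)$ of $R$, and the capacity of a cut is the size of its cover.

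Let $\mu$ be the value of a maximum flow. If $t<\mu$ or $t\ge\mu+|X|$, the answer is known and we output a constant circuit. Otherwise, pass to the residual network, in which every cut has lost exactly $\mu$ units of capacity.

For each $x\in X$, add a source $x^+$ with infinite arcs to $N(x)\cap V_1$, and a sink $x^-$ with infinite arcs from $N(x)\cap V_0$. For $U\subseteq X$, set
$$\lambda_U=\lambda\big(\{\sigma\}\cup\{x^+:x\in U\},\ \{\tau\}\cup\{x^-:x\in U\}\big).$$
Then $\mu+\lambda_U$ is the minimum size of a vertex cover of $R$ that contains $N(U)\setminus X$.

Lemma 17, with $q=|X|+1$, gives a circuit of size $|X|^{O(1)}$ that accepts $U$ exactly when $U$ is independent and $|X\setminus U|+\lambda_U\le t-\mu$. It is satisfiable exactly when $(G,X,t)$ is a yes-instance, and a solution $S$ gives the accepted input $X\setminus S$. Apply Theorem 19. ∎

## 5 A framework for lower bounds

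By Lemma 10, a polynomial PD kernel can be excluded by excluding a polynomial branching scheme. The idea is to build an instance in which almost every solution reveals satisfying assignments of many formulas at once. A few other solutions are allowed, and these can make the decision version trivial.

**Definition 21 (AND-composition with few decoys).** An *AND-composition with few decoys* into $\Pi$ consists of two polynomial-time algorithms and a polynomial $r$. The first algorithm maps 3-CNF formulas $\varphi_1,\dots,\varphi_t$ of length at most $s$ to an instance $x$ with $\kappa(x)\le(s+\log t)^{O(1)}$. The second receives the formulas and a solution of $x$. The solution is *useful* if this algorithm returns a satisfying assignment of every $\varphi_i$, and is a *decoy* otherwise. We require the following.

1. The instance $x$ has at most $r(|x|)$ decoys.
2. If all formulas are satisfiable, then $x$ has a useful solution.

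The next lemma says that $t$ satisfying assignments cannot be found from fewer than $t$ guessed bits. Statements of this kind are due to Drucker [12] and to Drucker, Nederlof, and Santhanam [13]. Our proof combines a hybrid argument with the minimax theorem, tools that Drucker also uses. Making an algorithm choose between two formulas is an idea from the study of selectivity [16].

**Lemma 22.** *Let $t=t(s)\ge1$ be polynomially bounded. Suppose that a polynomial-time algorithm $R$ has the following property for all large $s$. For all satisfiable 3-CNF formulas $\varphi_1,\dots,\varphi_t$ of length at most $s$, there is $u\in\{0,1\}^{t-1}$ such that $R(1^s,\varphi_1,\dots,\varphi_t,u)$ outputs a satisfying assignment of each formula. Then $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$.*

*Proof.* Fix a large $n$. Let $\mathcal U$ and $\mathcal S$ be the sets of unsatisfiable and satisfiable 3-CNF formulas of length at most $n$. From two formulas $\psi^0,\psi^1\in\mathcal U\cup\mathcal S$, we can compute a 3-CNF formula $\langle\psi^0,\psi^1\rangle$ of length at most $s=n^{O(1)}$ with a distinguished *selector* variable. It has a satisfying assignment with selector value $c$ exactly when $\psi^c$ is satisfiable. Let $t=t(s)$.

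A *table* has a formula $\psi_i^c\in\mathcal U\cup\mathcal S$ in every slot $(i,c)\in[t]\times\{0,1\}$. It *produces* a vector $\mathbf c\in\{0,1\}^t$ if, for some $u$, the algorithm $R$ applied to the formulas $\langle\psi_i^0,\psi_i^1\rangle$ and $u$ outputs satisfying assignments of all of them, with selector values $c_1,\dots,c_t$. We use three facts.

- (a) A table produces at most $2^{t-1}$ vectors.
- (b) If $\psi_i^{c_i}\in\mathcal S$ and $\psi_i^{1-c_i}\in\mathcal U$ for all $i$, then the table produces $\mathbf c$.
- (c) That a table produces $\mathbf c$ can be verified in polynomial time, given a suitable $u$.

A *test* $\tau$ consists of an index $j\in[t]$, a vector $\mathbf c$, and formulas for all slots except $(j,1-c_j)$. Set $\tau(\psi)=1$ if the table obtained by placing $\psi$ in the free slot produces $\mathbf c$. Set $\tau(\psi)=0$ otherwise.

**Claim 23.** *For all distributions $D_{\mathcal U}$ on $\mathcal U$ and $D_{\mathcal S}$ on $\mathcal S$, some test $\tau$ satisfies*
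$$\mathbb E_{\psi\sim D_{\mathcal U}}\,\tau(\psi)-\mathbb E_{\psi\sim D_{\mathcal S}}\,\tau(\psi)\ \ge\ \frac1{2t}.$$

*Proof of the claim.* For $0\le j\le t$, consider the following experiment. Choose $\mathbf c$ uniformly. Fill the slots $(i,1-c_i)$ with $i\le j$ from $D_{\mathcal U}$ and all other slots from $D_{\mathcal S}$, independently. Let $p_j$ be the probability that the table produces $\mathbf c$.

For $j=0$ the table is independent of $\mathbf c$, so (a) gives $p_0\le1/2$. By (b), $p_t=1$. Hence $p_j-p_{j-1}\ge1/(2t)$ for some $j$. These two experiments differ only in the distribution used for slot $(j,1-c_j)$. By averaging, we can fix $\mathbf c$ and all other slots while keeping the difference. ◁

Consider the finite zero-sum game in which one player chooses a test $\tau$, the other chooses $(\psi,\psi')\in\mathcal U\times\mathcal S$, and the payoff is $\tau(\psi)-\tau(\psi')$. The expected payoff depends only on the two marginals of the second player's strategy. By Claim 23, the value of the game is at least $1/(2t)$. The minimax theorem gives a distribution on tests and a number $\theta$ such that
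$$\mathbb E_\tau\,\tau(\psi)\ge\theta+\tfrac1{4t}\quad(\psi\in\mathcal U),\qquad \mathbb E_\tau\,\tau(\psi)\le\theta-\tfrac1{4t}\quad(\psi\in\mathcal S).$$

Sample $m=8t^2(n+3)$ tests independently. By Hoeffding's inequality, the sample mean for a fixed formula deviates from its expectation by at least $1/(4t)$ with probability at most $2e^{-(n+3)}$. There are fewer than $2^{n+1}$ formulas. So for some sample, a formula belongs to $\mathcal U$ exactly when at least $\lceil\theta m\rceil$ of the sampled tests take the value $1$ on it.

Take this sample and this threshold as advice. By (c), a nondeterministic polynomial-time machine can verify that the threshold is reached. Thus unsatisfiability belongs to $\mathsf{NP}/\mathrm{poly}$. ∎

**Theorem 24.** *If a verifiable problem $\Pi$ admits an AND-composition with few decoys, then it has no polynomial branching scheme, and hence no PD kernel of polynomial size, unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$.*

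*Proof.* Suppose that $\Pi$ has a scheme with $b$ bits. For composed instances $x$ and large $s$, we have $b(\kappa(x))\le(s+\log t)^d$ for some integer constant $d$. Set $t=s^{d+1}$. Then $b(\kappa(x))\le t-1$ for large $s$.

Define $R$ as follows. It composes its formulas into $x$ and runs the scheme on $x$ and the first $b(\kappa(x))$ bits of $u$. It stops the scheme after $r(|x|)+1$ outputs, unless the scheme terminates earlier. If one of the outputs is useful, it returns the corresponding assignments. This takes polynomial time.

If all formulas are satisfiable, some class contains a useful solution. For that class, $R$ sees either the whole class or more solutions than there are decoys. In both cases it sees a useful solution. Lemma 22 applies, and Lemma 10 gives the statement about kernels. ∎

## 6 Lower bounds for problems with a trivial decision version

### 6.1 Vertex Cover with a given solution: proving Theorem 3

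> **Enum Seeded Vertex Cover**
> **Instance:** A graph $G$ and a vertex cover $S_0$ of $G$.
> **Enumerate:** All vertex covers of $G$ of size at most $|S_0|$.

One construction serves both parts of Theorem 3. It adds a switch to a standard clause gadget, similar to the one in [10].

**Lemma 25.** *Given a CNF formula $\varphi$ with $n$ variables and non-empty clauses, one can construct in polynomial time an instance $(G_\varphi,S_0)$ with the following properties.*

1. *It has a solution other than $S_0$ if and only if $\varphi$ is satisfiable. Every such solution yields a satisfying assignment in polynomial time.*
2. *The construction provides a modulator of size $3n+2$ to graphs of treewidth at most two.*
3. *If $\varphi$ is a conjunction of variable-disjoint formulas of length at most $s$, then it also provides a tree decomposition of width $O(s)$.*

*Proof.* The vertex set of $G_\varphi$ is the disjoint union of the following cliques.

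- A switch $\{a,a'\}$.
- A triangle $\{v^0,v^1,v^*\}$ for each variable $v$.
- For each clause $\ell_1\vee\dots\vee\ell_m$, cliques $Q_0,\dots,Q_m$ on new vertices, where $Q_0=\{e_0,q_0\}$, $Q_j=\{p_j,e_j,q_j\}$ for $0<j<m$, and $Q_m=\{p_m,e_m\}$.

For each clause and each $j\in[m]$, add the edge $q_{j-1}p_j$. Also join $e_j$ to $v^c$, where setting $v=c$ falsifies $\ell_j$. Join $a$ to all vertices $v^*$ and all vertices $e_0$. Join $a'$ to all vertices $v^0$ and $v^1$, and to all vertices $e_j$ with $j\ge1$.

Call an independent set *full* if it contains a vertex of every clique. Consider the gadget of one clause. If a full set contained no $e_j$, it would contain $q_0$, then $q_1$, and so on up to $q_{m-1}$, leaving no choice in $Q_m$. So it contains some $e_j$. If it contains $e_j$ and no other $e_i$, the same propagation from both ends forces its part in the gadget to be
$$\{q_0,\dots,q_{j-1},\,e_j,\,p_{j+1},\dots,p_m\}.$$
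This set is independent.

It follows that exactly one full set $I_0$ contains $a'$. It uses every $v^*$ and, in each clause, the displayed set with $j=0$. Let $S_0=V(G_\varphi)\setminus I_0$. No independent set is larger than a full one, so the solutions are exactly the complements of the full sets.

A full set containing $a$ picks $v^0$ or $v^1$ for every variable, and thus defines an assignment. In every clause it contains some $e_j$ with $j\ge1$, so $\ell_j$ is true. Conversely, a satisfying assignment gives a full set containing $a$, by using the displayed set for one true literal of each clause. This proves the first property.

Deleting the switch and the variable triangles leaves chains of edges and triangles joined by bridges. These have treewidth at most two, which proves the second property. For the third, use one bag per formula, consisting of the switch and all vertices created for that formula. ∎

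For strong kernels we use *oracle communication protocols*. In such a protocol, a polynomial-time player holds the input and talks to a computationally unbounded player who does not. The cost is the number of bits sent by the first player.

**Proposition 26 (Dell and van Melkebeek [11]).** *Let $d\ge3$ and $\varepsilon>0$. If satisfiability of $d$-CNF formulas with $n$ variables has an oracle communication protocol of cost $O(n^{d-\varepsilon})$, then $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$.*

*Proof of Theorem 3.* Under both parameterizations, every well-formed instance is a yes-instance. So the algorithm that outputs the empty graph is a constructive kernel. The problem is padded by adding disjoint edges and putting one endpoint of each in the seed.

For the first part, Theorem 19 provides a scheme with $|X|$ bits. Lemma 11 then gives a PD kernel with $2|X|$ vertices.

Suppose now that there is a strong PD kernel of size $O(|X|^c)$, and fix an integer $d>\max\{c,2\}$. Given a $d$-CNF formula $\varphi$ with $n$ variables, the first player builds the instance $x$ of Lemma 25, compresses it to $y$, and sends $y$. This costs $O(n^c)$ bits. The instance $y$ has a solution, because $x$ does.

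- If $y$ has at least two solutions, the second player says so. They lift to disjoint non-empty sets, so $x$ has at least two solutions and $\varphi$ is satisfiable.
- Otherwise, the second player returns the unique solution $Y$, and $S_Y=\mathrm{Sol}(x)$. The first player runs the lifting algorithm until it terminates or produces a second output. This decides in polynomial time whether $\varphi$ is satisfiable.

The protocol contradicts Proposition 26.

For the second part, dynamic programming decides in time $2^{O(k)}n^{O(1)}$ whether a solution exists with prescribed vertices inside and outside. Branching on the vertices gives the stated delay.

Given $\varphi_1,\dots,\varphi_t$, make their variables disjoint and apply Lemma 25 to their conjunction. The parameter is $O(s)$, and every solution other than $S_0$ is useful. A useful solution exists when all formulas are satisfiable. This is an AND-composition with few decoys, so Theorem 24 applies. ∎

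### 6.2 Boolean constraint languages: proving Theorem 4

> **Enum SAT$(\Gamma)$**
> **Instance:** A conjunction of constraints with relations from $\Gamma$, and a tree decomposition of its primal graph.
> **Enumerate:** All satisfying assignments.

A *polymorphism* of $\Gamma$ is a Boolean function whose coordinatewise application preserves every relation of $\Gamma$. Every projection is one. We use two classical results about a finite language $\Gamma$.

- If $\Gamma$ is Horn, dual Horn, bijunctive, or affine, then Enum SAT$(\Gamma)$ has polynomial delay [6].
- Otherwise, every polymorphism of $\Gamma$ is a constant, a projection, or a negated projection; see [5].

*Proof of Theorem 4.* In the first case, there is a PD kernel of constant size. Assume that we are in the second case.

We use the indicator formula $I$ of [17]. Its variables are the vectors in $\{0,1\}^7$. For every relation in $\Gamma$ and every matrix whose seven rows belong to that relation, $I$ has the constraint that applies the relation to the columns of the matrix. The satisfying assignments of $I$ are exactly the 7-ary polymorphisms of $\Gamma$.

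Let $\varphi_1,\dots,\varphi_t$ be variable-disjoint 3-CNF formulas, and create two further variables $F$ and $T$. For each clause, write its seven satisfying assignments as the rows of a $7\times3$ matrix. The three columns are distinct and non-constant. Take a fresh copy of $I$ and identify these columns with the three variables of the clause. Also identify $0^7$ with $F$ and $1^7$ with $T$.

Let $x$ be the conjunction of all copies. Use one bag per formula, containing $F$, $T$, and the variables of its copies. This gives a tree decomposition of width $O(s)$. Now consider a solution of $x$.

- If $F=T$, then the polymorphism in every copy agrees on $0^7$ and $1^7$, so it is constant. The whole assignment is then constant. There are at most two such solutions.
- If $F=0$ and $T=1$, then every copy is a projection. The variables of each clause take the values in a row of its matrix, so all formulas are satisfied.
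- If $F=1$ and $T=0$, then every copy is a negated projection. The complementary assignment satisfies all formulas.

Conversely, satisfying assignments of all formulas give a solution with $F=0$ and $T=1$: in each copy, use the projection onto the appropriate row. We have an AND-composition with at most two decoys, and Theorem 24 applies. ∎

For example, let $\Gamma$ consist of the clauses $\neg x\vee y\vee z$ and $\neg x\vee\neg y\vee z$. Every instance is satisfied by the all-zero assignment, and dynamic programming gives delay $2^{O(k)}n^{O(1)}$. Nevertheless, there is no polynomial PD kernel unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$.

## 7 Parameterizing minimal dominating sets by treewidth: proving Theorem 5

> **Enum Minimal Dominating Set**
> **Instance:** A graph $G$ and a tree decomposition of $G$ of width $k$.
> **Enumerate:** All inclusion-wise minimal dominating sets of $G$.

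This section illustrates why Definition 21 must limit the number of decoys. If many solutions are easy to find, then printing them buys enough time for an exponential computation. We use the following algorithm of Kenig and Mizrahi, and assume $k\ge1$.

**Proposition 27 ([19]).** *There is an integer constant $c$ such that Enum Minimal Dominating Set can be solved with polynomial delay after a preprocessing phase of $2^{ck}n^{O(1)}$ steps.*

The next lemma is a buffering argument in the spirit of the cheater's lemma of Carmeli and Kröll [4].

**Lemma 28.** *Let $x$ be an instance of a verifiable problem. Suppose that an algorithm $\mathcal A$ lists $\mathrm{Sol}(x)$ with delay $\delta$ after $P$ preprocessing steps, and that an algorithm $\mathcal B$ lists $M\ge1$ distinct solutions of $x$ with delay $\delta$. Given $P$, $M$, and $\delta$, one can list $\mathrm{Sol}(x)$ with delay $(P/M+\delta)|x|^{O(1)}$.*

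*Proof.* In the first phase, print the $M$ outputs of $\mathcal B$. After each of them, simulate $\lceil P/M\rceil+\delta$ further steps of $\mathcal A$, suspending it once it has produced $M$ solutions. Maintain a trie of the printed solutions. Also maintain a trie $W$ of the solutions that $\mathcal A$ has produced but that have not been printed; a solution is removed from $W$ if $\mathcal B$ outputs it.

At the end of this phase, $\mathcal A$ has produced exactly $M$ solutions. Suppose that $d$ of them are outputs of $\mathcal B$. Then $|W|=M-d$, and exactly $M-d$ of the remaining outputs of $\mathcal A$ have already been printed.

In the second phase, resume $\mathcal A$. When it produces a solution that has not been printed, print it. When it produces one that has, print and remove an element of $W$ instead. By the count above, $W$ is used up exactly. Every solution is printed once, within the stated delay. ∎

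*Proof of Theorem 5.* We construct a branching scheme with $O(k^3)$ bits. Let $m=ck$ and compute a maximal matching of $G$. There are three cases, and we can tell in polynomial time which one applies.

**Case 1: $n\ge2^m$.** The preprocessing in Proposition 27 takes polynomial time. We use a single non-empty class.

**Case 2: $n<2^m$ and the matching has at least $m(k+1)$ edges.** Delete the unmatched vertices and contract the matching edges. The resulting minor has treewidth at most $k$, so it is $(k+1)$-colorable. A largest color class corresponds to an induced matching of $G$ with at least $m$ edges.

Each choice of one endpoint from each of these edges is an independent set, and different choices extend to different maximal independent sets. So $G$ has at least $2^m$ maximal independent sets. Each of them is a minimal dominating set, and they can be listed with polynomial delay [18].

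Apply Lemma 28 with $M=2^m$ and the algorithm of Proposition 27. This lists all minimal dominating sets with polynomial delay. Again, one non-empty class suffices.

**Case 3: $n<2^m$ and the matching has fewer than $m(k+1)$ edges.** The matched vertices form a vertex cover $X$ of size $O(k^2)$. For a minimal dominating set $D$, define
$$A=D\cap X,\qquad B=\{v\in D\setminus X: N(v)\cap A\ne\emptyset\}.$$
By minimality, every $v\in B$ is the only vertex of $D$ that dominates some vertex $w_v$. Since $v$ is dominated by $A$, we have $w_v\ne v$. Thus $w_v\in N(v)\subseteq X$. The vertices $w_v$ are distinct, so $|B|\le|X|$.

A vertex outside $X$ with no neighbor in $A$ has no neighbor in $D$, and must therefore belong to $D$. Hence
$$D=A\cup B\cup\{v\notin X:N(v)\cap A=\emptyset\}.$$
The pair $(A,B)$ thus determines $D$. As $\log n<m$, this pair has a code of $O(|X|m)=O(k^3)$ bits, using sorted lists as in Lemma 12.

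Given $u$, the scheme decodes a pair $(A,B)$ and forms $D$ by the displayed formula. It outputs $D$ if $D$ is a minimal dominating set whose own code is $u$, and outputs nothing otherwise. Every solution belongs to exactly one class.

This completes the scheme. Every graph has a minimal dominating set, so the algorithm that outputs the empty graph is a constructive kernel. Adding $b$ disjoint edges is a padding, because a minimal dominating set contains exactly one endpoint of each new edge. Lemma 11 gives a PD kernel whose graph consists of $O(k^3)$ disjoint edges. ∎

## References

1. M. Bougeret, G. C. M. Gomes, and I. Sau. A more versatile model for enumerative kernelization: a case study for Vertex Cover. arXiv preprint, April 2026.
2. M. Bougeret, G. C. M. Gomes, V. F. dos Santos, and I. Sau. Enumeration kernels for Vertex Cover and Feedback Vertex Set. *IPEC*, 2025.
3. M. Bougeret, B. M. P. Jansen, and I. Sau. Bridge-depth characterizes which minor-closed structural parameterizations of Vertex Cover admit a polynomial kernel. *SIAM J. Discrete Math.* 36(4), 2022.
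4. N. Carmeli and M. Kröll. On the enumeration complexity of unions of conjunctive queries. *ACM Trans. Database Syst.* 46(2), 2021.
5. H. Chen. A rendezvous of logic, complexity, and algebra. *ACM Comput. Surv.* 42(1), 2009.
6. N. Creignou and J.-J. Hébrard. On generating all solutions of generalized satisfiability problems. *RAIRO Theor. Inform. Appl.* 31(6), 1997.
7. N. Creignou, R. Ktari, A. Meier, J.-S. Müller, F. Olive, and H. Vollmer. Parameterised enumeration for modification problems. *Algorithms* 12(9), 2019.
8. N. Creignou, A. Meier, J.-S. Müller, J. Schmidt, and H. Vollmer. Paradigms for parameterized enumeration. *Theory Comput. Syst.* 60(4), 2017.
9. N. Creignou, T. C. Merkl, R. Pichler, and D. Unterberger. From FPT decision to FPT enumeration. arXiv:2512.24137.
10. M. Cygan, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. On the hardness of losing width. *Theory Comput. Syst.* 54(1), 2014.
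11. H. Dell and D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61(4), 2014.
12. A. Drucker. Nondeterministic direct product reductions and the success probability of SAT solvers. *FOCS*, 2013.
13. A. Drucker, J. Nederlof, and R. Santhanam. Exponential time paradigms through the polynomial time lens. *ESA*, 2016.
14. N. Garg, V. V. Vazirani, and M. Yannakakis. Multiway cuts in directed and node weighted graphs. *ICALP*, 1994.
15. P. A. Golovach, C. Komusiewicz, D. Kratsch, and V. B. Le. Refined notions of parameterized enumeration kernels with applications to matching cut enumeration. *J. Comput. Syst. Sci.* 123, 2022.
16. L. A. Hemaspaandra, A. V. Naik, M. Ogihara, and A. L. Selman. Computing solutions uniquely collapses the polynomial hierarchy. *SIAM J. Comput.* 25(4), 1996.
17. P. Jeavons, D. Cohen, and M. Gyssens. How to determine the expressive power of constraints. *Constraints* 4(2), 1999.
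18. D. S. Johnson, M. Yannakakis, and C. H. Papadimitriou. On generating all maximal independent sets. *Inf. Process. Lett.* 27(3), 1988.
19. B. Kenig and D. S. Mizrahi. Enumeration of minimal hitting sets parameterized by treewidth. arXiv:2408.15776.
20. T. Koana and S. Kumabe. A deterministic polynomial kernel for Odd Cycle Transversal. arXiv:2609.29141.
21. C. Komusiewicz, D. Majumdar, and F. Sommer. Polynomial-size enumeration kernelizations for long path enumeration. arXiv:2502.21164.
22. S. Kratsch and M. Wahlström. Compression via matroids: a randomized polynomial kernel for Odd Cycle Transversal. *ACM Trans. Algorithms* 10(4), 2014.
23. S. Kratsch and M. Wahlström. Representative sets and irrelevant vertices: new tools for kernelization. *J. ACM* 67(3), 2020.
24. J. M. Lewis and M. Yannakakis. The node-deletion problem for hereditary properties is NP-complete. *J. Comput. Syst. Sci.* 20(2), 1980.
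25. K. Meeks. Randomised enumeration of small witnesses using a decision oracle. *Algorithmica* 81(2), 2019.
26. B. Reed, K. Smith, and A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.* 32(4), 2004.
27. M. Włodarczyk. Does Subset Sum admit short proofs? *ISAAC*, 2024.
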